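# The Exact Sampling Rate-Distortion Tradeoff for Maximum Likelihood Sparsity Pattern Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Gastpar bounded the number of noisy Gaussian samples that the maximum likelihood (ML) estimator needs to locate all but a given fraction of the nonzero entries of a vector with linear sparsity. This paper replaces their bound by an exact characterization under the same assumptions. The smallest residual attainable at each distortion is identified by a variational formula of Parisi type, and the ML distortion is shown to concentrate, exponentially fast, on the minimizers of this formula. The resulting achievability and converse statements match whenever the minimizer is unique. A closed-form bound that dominates the earlier one is also derived. For two standard signal classes the sharp low-distortion constants are found with no uniqueness assumption. For Gaussian nonzero entries, the constant is about 35 times smaller than in the earlier bound.

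## I. Introduction

Consider a vector $x\in\mathbb R^n$ with about $k$ nonzero entries, observed through $m$ noisy samples
$$y=Ax+\sigma w. \tag{1}$$
The task is to locate the nonzero entries. If nothing is known about their values, the natural method is maximum likelihood (ML), also called best subset selection: choose the $k$ columns of $A$ whose span is closest to $y$.

When $k/n$, $m/n$ and the signal-to-noise ratio (SNR) stay constant, a positive fraction of the chosen locations is wrong. The main theorem of Reeves and Gastpar [1, Theorem 1] gives a sampling rate that suffices to keep this fraction below a target $D$. It comes from a union bound and has no matching converse. The present paper computes the fraction itself.

### A. Overview of Main Contributions

1. *Exact tradeoff:* For every signal distribution, every SNR, and every sampling rate above the sparsity rate, we determine the limiting optimal residual $\mathcal E(d)$ among supports of distortion $d$. The ML distortion concentrates on the minimizers of $\mathcal E$ (Theorem 1). No replica symmetry assumption is made.

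2. *Closed-form bound:* We give an explicit sufficient sampling rate that is never larger than that of [1] (Theorem 2).

3. *Sharp constants:* At low distortion, ML needs asymptotically the same sampling rate as the minimum mean-squared error (MMSE) and message passing estimators of [1] (Theorem 3). Reeves and Gastpar suspected that the gap they observed in this regime came from their proof. This confirms it.

### B. Relation to Previous Work

Sharp results on support recovery are available for sublinear sparsity; see [3]–[5]. The device of studying the optimal residual at a prescribed overlap with the true support appears in [5] for binary signals. For linear sparsity, necessary conditions for arbitrary algorithms are given in [2], and the replica prediction for Bayesian estimation with a known prior is proved in [6], [7]. Those proofs use the match between the prior and the estimator, and do not apply to ML.

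For $\ell_0$-regularized least squares there are nonrigorous replica predictions, both with replica symmetry [8] and without it [9], [10]. The closest work on our estimator is by Stojnic [11], who studies its residual and estimation error through a hierarchy of lifted duality functionals, evaluated numerically. Rigorous analyses of nonconvex regression by message passing cover a replica symmetric regime [12], or describe the iterates of an algorithm [13]. We know of no earlier theorem that identifies the ML distortion in the setting of [1].

Free energy formulas were recently obtained for Ising and spherical perceptrons and orthogonally invariant Ising models [14], [15], and for the Hopfield model [16]. Chen and Mourrat [15] explain why convexity in one layer of a bipartite model suffices for such a formula. In their models the spins supply the convexity. Our feasible set is an unbounded union of subspaces, and the convexity comes instead from the quadratic loss (Lemma 6). The functional involved is a form of the Crisanti–Sommers entropy [17], which also appears in [16].

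Our proof combines this observation with established methods. These are Guerra's interpolation [18] with a Poisson number of constraints [19], Mourrat's use of ultrametricity along an interpolation [20], the Aizenman–Sims–Starr cavity scheme [21], and Panchenko's treatment of constraints by multipliers [22]. The zero-temperature order parameter is of the kind used in [23].

### C. Notation

Norms are Euclidean for vectors and operator norms for matrices, unless marked otherwise. An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-e^{-cn}$ for some $c>0$ and all large $n$. The letter $C$ denotes finite constants, $W$ is a standard Gaussian variable, and $H_b$ is the binary entropy in nats.

## II. Problem Formulation

### A. Signal and Measurement Models

Let $S^*$ be the support of the deterministic vector $x=x(n)$. We make the assumptions of [1, Theorem 1].

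- **S1.** $|S^*|/n\to\kappa\in(0,1/2)$.
- **S2.** The empirical distribution of the entries of $x$ converges weakly to the law of a variable $X$ with $\mathbb EX^2=1$ and $\Pr[X\ne0]=\kappa$.
- **M.** The entries of $A$ are i.i.d. $\mathcal N(0,1/n)$, the noise $w\sim\mathcal N(0,I_m)$ is independent of $A$, $\sigma^2=1/\mathsf{snr}$, and $m/n\to\rho$.

Convergence of $\|x\|^2/n$ is not assumed. We take $\rho>\kappa$, since for $\rho<\kappa$ every candidate support fits the data exactly.

### B. Distortion and Achievability

Let $k=\lceil\kappa n\rceil$. For a set $S$ of indices, put
$$R(S)=\frac1{2n}\min_{\operatorname{supp}v\subset S}\|y-Av\|^2,\qquad d(S)=\frac{|S\setminus S^*|}{k}.$$
The ML estimate $\hat S$ minimizes $R$ over sets of size $k$. The distortion used in [1] is the larger of the missed detection and false alarm rates. By S1 it equals $d(S)+o(1)$, uniformly over $|S|=k$.

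Let $\varepsilon_n(D)$ be the probability that the distortion of $\hat S$ exceeds $D$. We call $D$ *achievable* if $\varepsilon_n(D)\to0$, and write $\rho^{\rm ML}(D)$ for the infimum of the rates $\rho>\kappa$ at which this happens.

## III. Sampling Rate-Distortion Bounds

### A. The Exact Tradeoff

The formula involves a number $Q\ge\sigma^2$, which represents the noise power plus the mean squared error, and a step function on $[0,Q)$.

**Definition 1.** Let $\Gamma(Q)$ be the set of functions $\gamma$ equal to $\gamma_l$ on $[t_{l-1},t_l)$, where $r\ge1$, $0=t_0<\dots<t_r=Q$, and $0<\gamma_1<\dots<\gamma_r$. Set
$$a(t)=\frac1{1+\int_t^Q\gamma},\qquad f(t)=\int_0^ta^2,\qquad \mathcal C(\gamma)=\frac\rho2\int_0^Q(1+a-a^2), \tag{2}$$
and $v_l=\rho\,[f(t_l)-f(t_{l-1})]$. For $F:\mathbb R^N\to\mathbb R$, define $\Phi_\gamma[F]=F_0(0)$, where $F_r=F$ and
$$F_{l-1}(h)=\frac1{\gamma_l}\log\mathbb E\exp\big(\gamma_lF_l(h+\sqrt{v_l}\,Z)\big),\qquad Z\sim\mathcal N(0,I_N).$$

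Since $a'=\gamma a^2$, we have
$$b_\gamma:=\sum_l\gamma_lv_l=\rho\,(1-a(0))<\rho .$$

For $\theta=(b,\nu_0,\nu_1)\in(b_\gamma,\infty)\times\mathbb R^2$, define the scalar function
$$\phi_\theta(h;x)=\max\Big\{\frac{h^2}{2b}-\nu_{\mathbf 1(x\ne0)},\ -hx-\frac{bx^2}2\Big\}. \tag{3}$$
Its two branches correspond to selecting and omitting a coordinate. Put
$$\mathcal F(d,Q;\gamma,\theta)=\mathcal C(\gamma)-\frac{b_\gamma\sigma^2+b(Q-\sigma^2)}2-\kappa d\nu_0-\kappa(1-d)\nu_1-\mathbb E\,\Phi_\gamma[\phi_\theta(\cdot\,;X)]$$
and
$$\mathcal E(d)=\inf_{Q\ge\sigma^2}\ \sup_{\gamma\in\Gamma(Q),\ \theta}\ \mathcal F(d,Q;\gamma,\theta),\qquad d\in[0,1]. \tag{4}$$

The following is our main result. It is proved in Appendices A and B.

**Theorem 1.** *Assume S1, S2, M and $\rho>\kappa$. The function $\mathcal E$ is finite and lower semicontinuous. Let $D_-$ and $D_+$ be its smallest and largest minimizers.*

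*(a) Let $I$ be a closed subset and $O$ a relatively open subset of $[0,1]$, both nonempty, and let $\epsilon>0$. Then w.o.p.*
$$\min_{|S|=k,\ d(S)\in I}R(S)\ge\min_I\mathcal E-\epsilon,\qquad \min_{|S|=k,\ d(S)\in O}R(S)\le\inf_O\mathcal E+\epsilon. \tag{5}$$

*(b) The ML distortion lies w.o.p. in any given neighborhood of the set of minimizers of $\mathcal E$. In particular, for some $c>0$ depending on $D$ and all large $n$,*
$$\varepsilon_n(D)\le e^{-cn}\ \text{ if }D>D_+,\qquad \varepsilon_n(D)\ge1-e^{-cn}\ \text{ if }D<D_-.$$

In terms of sampling rates, Theorem 1 gives
$$\inf\{\rho>\kappa:D_-\le D\}\ \le\ \rho^{\rm ML}(D)\ \le\ \inf\{\rho>\kappa:D_+<D\}. \tag{6}$$

*Remark 1.* If the minimizer of $\mathcal E$ is unique, the ML distortion converges to it. If there are several, (5) shows that each is the limiting distortion of supports whose residual is within $o(1)$ of the optimum. Thus $D_+$ is always the exact worst-case distortion of supports that are optimal to leading order.

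### B. A Closed-Form Bound

Following [1], define
$$\mathcal H(d)=\kappa H_b(d)+(1-\kappa)H_b\Big(\frac{\kappa d}{1-\kappa}\Big),\qquad P(d)=\int_0^\infty\big(\Pr[X^2>u]-(1-d)\kappa\big)^+du,$$
and write $p=P(d)\,\mathsf{snr}$. The sufficient rate in [1, Theorem 1] is
$$\rho^{\rm RG}(D)=\kappa+\max_{d\in[D,1]}\min\{\Lambda_1(d),\Lambda_2(d)\},$$
where
$$\Lambda_1=\frac{2\mathcal H}{\log(1+p)-\frac p{1+p}},\qquad \Lambda_2=\min_{\vartheta,\mu\in(0,1)}\max\Big\{\frac{2\mathcal H}{\log(1+\frac14(1-\vartheta)^2p)},\ \frac{2\mathcal H-\kappa d\log(1-\mu^2)}{\log(1+\mu\vartheta p)}\Big\}.$$

The next result, proved in Appendix C, shows that the upper bound in (6) never exceeds $\rho^{\rm RG}$, even if $\mathcal E$ has several minimizers.

**Theorem 2.** *For $d\in(0,1]$ let*
$$\Lambda^*(d)=\inf_{s,\lambda}\ \frac{2\mathcal H(d)+\kappa d\log\frac{1+s-\lambda}{(1+s)(1-\lambda)}}{\log\big(1+s-\lambda+s(1-\lambda)p\big)-s+\lambda}, \tag{7}$$
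*where the infimum is over $s>0$ and $0\le\lambda<1$ with positive denominator. If $D>0$ and $\rho>\kappa+\sup_{[D,1]}\Lambda^*$, then $D_+<D$. Moreover, $\Lambda^*\le\Lambda_1$ and $\Lambda^*<\Lambda_2$ on $(0,1]$.*

## IV. Analysis of the Low-Distortion Behavior

We consider the two signal classes of [1]. We say that $X$ has *polynomial decay* if
$$\Pr\big[|X|\le t\mid X\ne0\big]\sim ct^\ell\quad\text{as }t\to0$$
for some $c,\ell>0$. We say that it is *bounded below* if the essential infimum $B$ of $|X|$, given $X\neq0$, is positive. The following result is proved in Appendix D.

**Theorem 3.** *Let $\tau=1/((\rho-\kappa)\,\mathsf{snr})$ tend to zero, with either $\mathsf{snr}$ or $\rho>\kappa$ held fixed.*

*(a) If $X$ has polynomial decay, then $D_\pm\sim c\,\big(\ell\tau\log(1/\tau)\big)^{\ell/2}$.*

*(b) If $X$ is bounded below, then $\tau\log(1/D_\pm)\to B^2/8$.*

At fixed SNR, the sampling rate needed by any algorithm diverges as $D\to0$ [2]. Theorem 3 and (6) therefore determine $\rho^{\rm ML}(D)$ to first order. For comparison, [1] shows that $\mathsf{snr}\cdot\rho^{\rm RG}\sim(6+4\sqrt2)\,\mathcal H(D)/P(D)$.

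| Signal class | $\mathsf{snr}\cdot\rho^{\rm ML}(D)$ as $D\to0$ | $\lim\rho^{\rm RG}/\rho^{\rm ML}$ |
|---|---|---|
| Polynomial decay | $\sim2(c/D)^{2/\ell}\log(1/D)$ | $(6+4\sqrt2)(1+2/\ell)$ |
| Bernoulli-Gaussian | $\sim\frac{4\kappa}{\pi}D^{-2}\log(1/D)$ | $18+12\sqrt2\approx34.97$ |
| Bounded below | $\sim8B^{-2}\log(1/D)$ | $\frac32+\sqrt2\approx2.91$ |

The middle column agrees with the rates obtained in [1] for message passing and MMSE estimation.

## V. Discussion

### A. Fundamental Behavior of ML Recovery

A union bound counts competing supports separately, although supports that share columns have correlated residuals. Formula (4) accounts for these correlations at every scale, through the steps of $\gamma$. At low distortion their effect is simple: to first order, ML behaves like thresholding in a scalar Gaussian channel of noise power $\tau$.

### B. Limitations

We do not prove that the minimizer of $\mathcal E$ is unique for almost all parameters, and ties should be expected where the distortion jumps. We have not evaluated (4) numerically. Finally, as in [1, Theorem 1], the matrix is Gaussian, and our converse concerns the ML estimator only.

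## Appendix A: Least Squares over a Subset of a Sphere

In this appendix $Q>0$ is fixed. The matrix $A$ has $m$ rows, at most $2n$ columns, and i.i.d. $\mathcal N(0,1/n)$ entries, with $m/n\to\rho$. For a set $U$ in a ball of radius $C\sqrt n$, write
$$\mathcal R(U)=\frac1{2n}\inf_{u\in U}\|Au\|^2,\qquad F_U(h)=\sup_{u\in U}h\cdot u .$$
By Gaussian concentration, $\mathcal R(U)$ is w.o.p. within any fixed $\epsilon$ of its mean. Since $\|A\|$ is bounded, both w.o.p. and in $L^2$, moving $U$ by $\delta\sqrt n$ in Hausdorff distance changes $\mathcal R(U)$ by $O(\delta)$.

### A. Properties of the Recursion

The functional $\Phi_\gamma$ is monotone and convex, and commutes with the addition of constants. It is additive over functions of disjoint sets of coordinates. It maps the linear function $h\mapsto u\cdot h$ to $b_\gamma\|u\|^2/2$. Bounding a maximum by a sum at each level gives
$$\Phi_\gamma\Big[\max_{i\le j}F^{(i)}\Big]\le\max_{i\le j}\Phi_\gamma[F^{(i)}]+\sum_l\frac{\log j}{\gamma_l}. \tag{8}$$

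**Lemma 4.** *Moving $U$ by $\delta\sqrt n$ in Hausdorff distance, with $\delta\le1$, changes $\Phi_\gamma[F_U]$ by at most $C\delta n$. The constant does not depend on $\gamma$.*

*Proof.* Let $H\sim\mathcal N(0,\rho f(Q)I)$. Each step of the recursion preserves Lipschitz constants. For a $\Lambda$-Lipschitz function $F$, Jensen's inequality and Gaussian concentration therefore give
$$\mathbb EF(H)\le\Phi_\gamma[F]\le\mathbb EF(H)+\rho\Lambda^2/2 .$$
If $U'$ is the moved set, then $F_{U'}\le F_U+\delta\sqrt n\|\cdot\|$. By convexity,
$$\Phi_\gamma[F_{U'}]-\Phi_\gamma[F_U]\le\delta\big(\Phi_\gamma[F_U+\sqrt n\|\cdot\|]-\Phi_\gamma[F_U]\big)\le\delta\big(\sqrt n\,\mathbb E\|H\|+Cn\big).$$
Now use $f(Q)\le Q$, and exchange $U$ and $U'$. ∎

### B. Results Quoted from Spin Glass Theory

We consider random Gibbs measures on the sphere $\|u\|^2=nQ$. Brackets $\langle\cdot\rangle$ denote averages over independent samples $u^1,u^2,\dots$, whose overlaps are $q_{ij}=u^i\cdot u^j/n$.

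**(F1) Cascades** ([24, Sec. 2.3 and Ch. 4], [25, Secs. 14.2–14.3]). Let $(\omega_\alpha)_{\alpha\in\mathbb N^r}$ be the weights of the Ruelle cascade with parameters $0<\zeta_1<\dots<\zeta_r<1$. Let $\alpha\wedge\alpha'$ be the length of the common prefix of two leaves. Attach i.i.d. standard Gaussian vectors, called marks, to the nonroot vertices. Let $Y_r$ be an integrable function of the marks along a path, with $\mathbb Ee^{Y_r}<\infty$. Define $Y_{l-1}=\zeta_l^{-1}\log\mathbb E_le^{\zeta_lY_l}$, where $\mathbb E_l$ integrates the $l$th mark.

Then $\log\sum_\alpha\omega_\alpha e^{Y_r(\alpha)}$ has mean $Y_0$, and its variance is bounded in terms of $\zeta$ alone. Sample $\alpha,\alpha'$ with weights proportional to $\omega_\alpha e^{Y_r(\alpha)}$, and average over all the randomness. Then $\Pr[\alpha\wedge\alpha'<l]=\zeta_l$. Given $\alpha\wedge\alpha'=l$, the marks on the two paths are generated successively, the $j$th with density $e^{\zeta_j(Y_j-Y_{j-1})}$ relative to its original law. The first $l$ marks are shared, and the two continuations are conditionally independent.

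**(F2) Perturbation** ([24, Sec. 3.2]). For $\xi\in[0,3]^{\mathbb N}$, let $G_\xi$ be a centered Gaussian field with covariance
$$n^{2/3}\sum_{p\ge1}4^{-p}\xi_p^2\,(q_{12}/Q)^p .$$
Add it to an independent Hamiltonian. Suppose that the resulting log partition function has variance at most $Cn$, uniformly in $\xi$. The Ghirlanda–Guerra identities are
$$j\,\mathbb E\langle\psi q_{1,j+1}^p\rangle=\mathbb E\langle\psi\rangle\,\mathbb E\langle q_{12}^p\rangle+\sum_{i=2}^j\mathbb E\langle\psi q_{1i}^p\rangle,$$
where $\psi$ is a monomial in the overlaps of $j$ samples. Let $\Delta$ be a weighted sum of the absolute errors in these identities, with fixed positive weights that make the sum converge uniformly.

Then the average of $\Delta$ over i.i.d. uniform $\xi_p\in[1,2]$ tends to zero, at a rate depending only on $C$. The cited proof is written for the hypercube, but uses only that the self-overlap is constant.

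**(F3) Structure of the limit** ([26], [24, Secs. 2.4–2.5]). Suppose a limiting overlap array satisfies the Ghirlanda–Guerra identities. Then the law $\mu$ of $q_{12}$ is supported on $[0,Q]$. The law of the array is determined by $\mu$ and depends continuously on it. If $\mu$ has support $\{t_0<\dots<t_r\}$, the off-diagonal array has the law of $(t_{\alpha^i\wedge\alpha^j})$, sampled from the cascade with $\zeta_l=\mu([0,t_{l-1}])$.

We also use the standard consequence of Gaussian interpolation that changing the covariance of a Gaussian Hamiltonian by at most $\epsilon$ changes $\mathbb E\log Z$ by at most $\epsilon$. In particular, $G_\xi$ contributes $o(n)$.

### C. The Effect of Adding Rows

Fix $\beta>0$. For a probability measure $\mu$ on $[0,Q]$, put $\gamma(t)=\beta\mu([0,t])$, and define $a_\mu$, $f_\mu$ and $\mathcal C(\mu)$ by (2). These depend continuously on $\mu$, uniformly in $t$.

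Call $\mu$ *simple* if its support is finite and contains $0$ and $Q$. Simple measures are dense. They correspond to the $\gamma\in\Gamma(Q)$ with $\gamma_r<\beta$, and their cascades have $\zeta_l=\gamma_l/\beta$.

A sequence of Gibbs measures *has limit $\mu$* if $\Delta\to0$ and the law of $q_{12}$ tends to $\mu$. By compactness, every sequence with $\Delta\to0$ has a subsequence with a limit.

We use the following *replacement principle*. Let $V(u)>0$ be random, with $\mathbb E\langle V^2+\log^2V\rangle$ bounded along the sequence. By Chebyshev's inequality, $\langle V\rangle$ is uniformly approximated by an average over finitely many samples. Also $\langle\log V\rangle\le\log\langle V\rangle\le\langle V\rangle$, so $\log\langle V\rangle$ is uniformly integrable. Hence, if $(V(u^i))_{i\ge1}$ converges in law, then $\mathbb E\log\langle V\rangle$ converges to a number determined by the limit law. The same argument applies to the mean of
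$$\langle\psi(u^1,u^2)V(u^1)V(u^2)\rangle/\langle V\rangle^2$$
when this ratio and the integrand of its numerator are bounded in $L^2$.

Below, $V$ and $\psi$ are continuous functions of overlaps and of Gaussian fields whose limiting covariances are continuous in $(\mu,q_{ij})$. By (F3), we may then evaluate the limit on the cascade of a simple measure, and let that measure tend to $\mu$.

**Lemma 5.** *Suppose the Gibbs measures have limit $\mu$. Let $g_1,g_2$ be centered Gaussian fields with covariance $q_{12}$, independent of each other and of the measures. Let $\langle\cdot\rangle'$ denote the measure tilted by $e^{-\beta(g_1^2+g_2^2)/2}$.*

*(a) $\mathbb E\log\langle e^{-\beta g_1^2/2}\rangle\to-\frac\beta2\int_0^Qa_\mu$.*

*(b) Under $\mathbb E\langle\cdot\rangle'$, every moment of $g_1$ and $g_2$ is bounded, the law of $q_{12}$ tends to $\mu$, and for $j\in\{1,2\}$,*
$$\mathbb E\Big\langle\prod_{i=1}^2\big[g_i(u^1)g_i(u^j)-f_\mu(q_{1j})\big]\Big\rangle'\to0 .$$

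*Proof.* Tilting by a decreasing function of $g_1^2+g_2^2$ decreases the moments of that quantity. This proves the moment bounds. By the replacement principle, it remains to compute on the cascade of a simple $\mu$.

There each field is the endpoint of a Gaussian walk $g^{(l)}$ with increment variances $\delta_l=t_l-t_{l-1}$. Write $a_l=a_\mu(t_l)$, so that $a_{l-1}=a_l/(1+\gamma_l\delta_la_l)$. Starting from $Y_r=-\beta(g^{(r)})^2/2$, Gaussian integration gives
$$Y_l=-\frac\beta2a_l\,(g^{(l)})^2-\frac\beta2\int_{t_l}^Qa_\mu .$$
Taking $l=0$ proves (a).

Under the tilted transition in (F1), $g^{(l)}$ is conditionally Gaussian with mean $g^{(l-1)}a_{l-1}/a_l$ and variance $\delta_la_{l-1}/a_l$. Thus $a_lg^{(l)}$ has independent centered increments of variance
$$\delta_la_{l-1}a_l=f_\mu(t_l)-f_\mu(t_{l-1}).$$
Since $a_r=1$, two endpoints with overlap $t_l$ have covariance $f_\mu(t_l)$, and each has variance $f_\mu(Q)$. The transitions factor over the two fields, so the fields are independent given the overlap. The overlap law is unchanged by (F1). This proves (b). ∎

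**Lemma 6.** *For every coupling $(q,q')$ of probability measures $\mu,\mu'$ on $[0,Q]$,*
$$\int_0^Qa_{\mu'}+\beta\,\mathbb E\big[Qf_\mu(Q)-q'f_\mu(q)\big]\ \ge\ \frac2\rho\,\mathcal C(\mu).$$

*Proof.* We have $1/a_\mu(t)=1+\beta\,\mathbb E[Q-\max(t,q)]$. Convexity of $z\mapsto1/z$ and of $z\mapsto\max(t,z)$ gives
$$a_{\mu'}(t)-a_\mu(t)\ge a_\mu(t)^2\Big(\frac1{a_\mu(t)}-\frac1{a_{\mu'}(t)}\Big)\ge\beta a_\mu(t)^2\,\mathbb E\big[\mathbf 1(q>t)(q'-q)\big].$$
Integrating,
$$\int a_{\mu'}\ge\int a_\mu+\beta\,\mathbb E[f_\mu(q)(q'-q)].$$
Finally, dropping the subscript $\mu$ and using $a'=\gamma a^2$,
$$\beta\,\mathbb E[Qf(Q)-qf(q)]=\int\gamma f+\int t\,a'=\int(a-a^2)+Q-\int a=Q-\int a^2 .$$
Adding the last two displays proves the lemma. ∎

### D. A Lower Bound for Arbitrary Sets

**Proposition 7.** *For any nonempty sets $U_n$ in the sphere $\|u\|^2=nQ$, and any $\gamma\in\Gamma(Q)$,*
$$\mathbb E\mathcal R(U_n)\ge\mathcal C(\gamma)-\tfrac1n\Phi_\gamma[F_{U_n}]-o(1).$$

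*Proof.* Passing to a $\delta\sqrt n$-net inside $U_n$ lowers $F_{U_n}$ and raises $\mathbb E\mathcal R$ by $O(\delta)$. We may thus assume $|U_n|\le e^{C_0n}$.

Take $\beta>\gamma_r$, and let $\mu$ be the simple measure corresponding to $\gamma$. On its cascade put $h(\alpha)=\sum_l\sqrt{v_l}\,z_{\alpha|l}$, where the $z_{\alpha|l}$ are the marks on the path to $\alpha$. For $s\in[0,1]$, let $\pi_s$ be Poisson with mean $sm$. With i.i.d. rows $A_i$, define
$$Z_s=\sum_\alpha\sum_{u\in U_n}\omega_\alpha\exp\Big(-\frac\beta2\sum_{i\le\pi_s}(A_i\cdot u)^2+\beta\sqrt{1-s}\,h(\alpha)\cdot u+G_\xi(u)\Big).$$
Differentiation of the Poisson law and Gaussian integration by parts give
$$\frac d{ds}\mathbb E\log Z_s=m\,\mathbb E\log\langle e^{-\beta g^2/2}\rangle-\frac{\beta^2\rho n}2\,\mathbb E\big\langle Qf_\mu(Q)-q_{12}f_\mu(t_{\alpha^1\wedge\alpha^2})\big\rangle, \tag{9}$$
where $g$ is the field of a new row.

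Both terms are $O(n)$ conditionally on $\pi_s$. We may therefore discard the event $\pi_s>2m$ and condition on the value of $\pi_s$.

We check the hypothesis of (F2). Given the rows and $G_\xi$, the variance of $\log Z_s$ is $O(1)$ by (F1). The field $G_\xi$ contributes $O(n^{2/3})$ by the Gaussian Poincaré inequality. The rows contribute $O(n)$ by the Efron–Stein inequality, because adding a row changes $\log Z_s$ by an amount in $[-\beta\langle g^2\rangle/2,\,0]$. Hence the average of $\Delta$ over $\xi$ tends to zero, uniformly in $s$ and $\pi_s\le2m$.

Let $\mu'$ be the law of $q'=\max(q_{12},0)$. By (F3), Lemma 5(a) and a subsequence argument, both
$$\mathbb E\langle|q'-q_{12}|\rangle\qquad\text{and}\qquad\mathbb E\log\langle e^{-\beta g^2/2}\rangle+\frac\beta2\int a_{\mu'}$$
tend to zero uniformly as $\Delta\to0$. By (F1), $q=t_{\alpha^1\wedge\alpha^2}$ has law $\mu$. Lemma 6 now shows that (9), averaged over $\xi$, is at most $-\beta n\,\mathcal C(\gamma)+o(n)$, uniformly in $s$.

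At the endpoints,
$$\mathbb E\log Z_0\le C_0n+\beta\Phi_\gamma[F_{U_n}]+o(n),\qquad \mathbb E\log Z_1\ge-\beta n\,\mathbb E\mathcal R(U_n)-o(n).$$
The first bound follows from (F1). The second uses $\mathbb E|\pi_1-m|\le\sqrt m$ and the fact that one row changes $\mathbb E\log Z_1$ by at most $\beta Q/2$. Integrate (9), divide by $\beta n$, and let $n\to\infty$ and then $\beta\to\infty$. ∎

### E. An Upper Bound for Product Sets

Let $\Sigma$ be a finite subset of the sphere $\|e\|^2=MQ$ in $\mathbb R^{M+1}$. For simple $\mu$, with $h(\alpha)$ as above, define
$$\Psi_\Sigma(\mu)=\frac1{\beta M}\,\mathbb E\log\sum_\alpha\sum_{e\in\Sigma}\omega_\alpha\exp\big(\beta h(\alpha)\cdot e\big)\ \ge\ \frac1M\Phi_\gamma[F_\Sigma]. \tag{10}$$

For fixed $\beta$, these functions are uniformly equicontinuous in $(\mu,\rho)$, for bounded $\rho$, over all $M$ and $\Sigma$. To see this, realize $(\mu,\rho)$ and $(\mu',\rho')$ on one cascade whose parameters include those of both. Levels of zero variance have no effect, by (F1). The two overlaps then form the monotone coupling $(q,q')$ of $\mu$ and $\mu'$. Gaussian interpolation and (F1) bound the change in $\Psi_\Sigma$ by
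$$\frac{\beta Q}2\Big(|\rho f_\mu(Q)-\rho'f_{\mu'}(Q)|+\mathbb E|\rho f_\mu(q)-\rho'f_{\mu'}(q')|\Big). \tag{11}$$

**Proposition 8.** *Let $\rho=K/M$ with $K$ an integer, and take $n=LM$ and $m=LK$. For every $\beta>0$,*
$$\limsup_{L\to\infty}\mathbb E\mathcal R(\Sigma^L)\le\sup_{\mu\text{ simple}}\big[\mathcal C(\mu)-\Psi_\Sigma(\mu)\big]+\frac{\log|\Sigma|}{\beta M}.$$

*Proof.* Let
$$Z_L=\sum_{u\in\Sigma^L}\exp\big(-\tfrac\beta2\|Au\|^2+G_\xi(u)\big).$$
Then $\mathbb E\log Z_L\le L\log|\Sigma|-\beta LM\,\mathbb E\mathcal R(\Sigma^L)+o(L)$. By telescoping, it suffices to prove
$$\liminf_{L\to\infty}\ \mathbb E_\xi\big[\mathbb E\log Z_{L+1}-\mathbb E\log Z_L\big]\ge\beta M\inf_{\mu\text{ simple}}\big[\Psi_\Sigma(\mu)-\mathcal C(\mu)\big]. \tag{12}$$

*1) Adding a block.* Put $\eta=1/(L+1)$. At the configuration $(u,e)$, the first $LK$ rows of the larger system can be written as $\sqrt{1-\eta}\,Au+\sqrt\eta\,Be$. The last $K$ rows can be written as $\sqrt{1-\eta}\,g(u)+\sqrt\eta\,B'e$. Here $B$ and $B'$ have i.i.d. $\mathcal N(0,1/M)$ entries, $g$ consists of $K$ fields with covariance $q_{12}$, and all of these are independent.

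The covariances of the perturbations of the two systems differ by $O(L^{-1/3})$. The increment in (12) is therefore $\mathbb E\log\langle V\rangle+o(1)$, uniformly in $\xi$, where the bracket refers to $Z_L$ and
$$V(u)=\sum_{e\in\Sigma}\exp\Big(\frac{\beta\eta}2\big(\|Au\|^2-\|Be\|^2\big)-\beta\sqrt{\eta(1-\eta)}\,Au\cdot Be-\frac\beta2\big\|\sqrt{1-\eta}\,g(u)+\sqrt\eta\,B'e\big\|^2\Big).$$
We have $\eta\|Au\|^2\le MQ\|A\|^2$, and each fixed exponential moment of $\|A\|^2$ is bounded for large $L$. Hence $\mathbb E\langle V^2+\log^2V\rangle$ is bounded uniformly in $\xi$. In particular, the increments are bounded.

*2) Choosing the perturbation.* As in Proposition 7, (F2) applies to $Z_L$. It also applies to the system obtained by deleting the first two rows. Since the increments are bounded, Markov's inequality provides $\xi=\xi(L)$ such that $\Delta\to0$ for both systems, and such that the increment is at most its average plus $o(1)$.

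Pass to a subsequence that realizes the lower limit in (12) and along which both systems have limits. By Lemma 5(b), the two limits are the same measure $\mu$.

*3) Overlaps of the residuals.* Let $p_{1j}=Au^1\cdot Au^j/m$ for $j\in\{1,2\}$. The rows are exchangeable, so Lemma 5(b) gives
$$\mathbb E\big\langle(p_{1j}-f_\mu(q_{1j}))^2\big\rangle=\mathbb E\Big\langle\prod_{i=1}^2\big[(A_i\cdot u^1)(A_i\cdot u^j)-f_\mu(q_{1j})\big]\Big\rangle+O(1/m)\to0 .$$

*4) Evaluating the increment.* It follows that $\eta\|Au\|^2\to Kf_\mu(Q)$ in probability. Also $\eta\|Be\|^2\to KQ$ and $\sqrt\eta\,B'e\to0$. Given $A$ and the samples, the variables $\sqrt{\eta(1-\eta)}\,Au^i\cdot Be$ are centered Gaussian and independent of $g$. Their covariances are
$$(\rho+o(1))\,p_{ij}\,e\cdot e'=\rho f_\mu(q_{ij})\,e\cdot e'+o(1)$$
in probability.

The replacement principle thus applies. On the cascade of a simple measure $\mu$, the function $V$ becomes
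$$\exp\Big(\frac{\beta K}2\big(f_\mu(Q)-Q\big)-\frac\beta2\|g(\alpha)\|^2\Big)\sum_{e\in\Sigma}\exp\big(\beta h(\alpha)\cdot e\big).$$
The recursion in (F1) is additive over independent marks. By the computation in Lemma 5, the value of $\mathbb E\log\langle V\rangle$ on this cascade is
$$\frac{\beta K}2\Big(f_\mu(Q)-Q-\int a_\mu\Big)+\beta M\Psi_\Sigma(\mu)=\beta M\big[\Psi_\Sigma(\mu)-\mathcal C(\mu)\big].$$
The limiting increment is a limit of such values, which proves (12). ∎

## Appendix B: Proof of Theorem 1

Part (b) follows from part (a), because a lower semicontinuous function exceeds its minimum by a positive margin on any compact set that contains no minimizer. We prove the remaining claims.

### A. Preliminary Estimates

*1) Large entries.* Let $J$ index the entries of $x$ whose magnitude exceeds a threshold tending to infinity sufficiently slowly. Let $x'$ be $x$ with these entries set to zero. By S2, $|J|=o(n)$, the vectors $x'$ satisfy S1 and S2, and $\|x'\|^2/n\to1$. Put $y'=Ax'+\sigma w$, so that $\|y'\|\le C\sqrt n$ w.o.p.

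*2) The scalar functional.* The function $\phi_\theta(h;x)$ is within $|\nu_0|+|\nu_1|$ of $h^2/2b$. Gaussian integration gives
$$\Phi_\gamma\Big[\frac{h^2}{2b}\Big]=\sum_{l=1}^r\frac1{2\gamma_l}\log\frac{b_l}{b_{l-1}},\qquad b_l=b-\sum_{j>l}\gamma_jv_j .$$
Thus $\Phi_\gamma[\phi_\theta(\cdot\,;x)]$ is bounded in $x$, and it is continuous on $x\neq0$. By S1 and S2,
$$\frac1n\sum_{i=1}^n\Phi_\gamma[\phi_\theta(\cdot\,;x_i')]\to\varphi(\theta):=\mathbb E\,\Phi_\gamma[\phi_\theta(\cdot\,;X)]. \tag{13}$$
The function $\varphi$ is convex, and it tends to infinity as $b\downarrow b_\gamma$ with $\nu_0,\nu_1$ bounded. It is differentiable by dominated convergence, since the two branches of (3) agree for at most two values of $h$.

*3) Growth in $Q$.* Fix $\kappa'\in(\kappa,\rho)$. For a constant $g>0$, take
$$\gamma\equiv g/Q,\qquad b=\rho,\qquad \nu_0=\nu_1=\nu=\frac Q{2g}\log(1+g).$$
Then $v_1=\rho Q/(1+g)$. For each branch of (3), the exponential of $g/Q$ times that branch has Gaussian mean at most one. Hence $\Phi_\gamma[\phi_\theta(\cdot\,;x)]\le(Q/g)\log2$ for all $x$. Also,
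$$\mathcal C(\gamma)-\frac{\rho Q}2-\kappa'\nu-\frac Qg\log2\ \ge\ \frac Q{2g}\big[(\rho-\kappa')\log(1+g)-\rho-2\log2\big]=:c_0Q. \tag{14}$$
Fix $g$ so large that $c_0>0$. Since $b>b_\gamma$, it follows that $\sup_{\gamma,\theta}\mathcal F\ge c_0Q$.

Identify $\Gamma(1)$ with $\Gamma(Q)$ through $\gamma\mapsto\gamma(\cdot/Q)/Q$. This preserves $b_\gamma$ and makes $\mathcal F$ continuous in $(d,Q)$ for each fixed $(\gamma,\theta)$. Hence $\sup_{\gamma,\theta}\mathcal F$ is lower semicontinuous in $(d,Q)$. Because it is at least $c_0Q$, the function $\mathcal E$ is lower semicontinuous too.

*4) Sparse singular values.* Let $U$ be the set of vectors of norm $\sqrt n$ with at most $\kappa'n$ nonzero entries. With the parameters above and $Q=1$,
$$F_U(h)\le\sum_i\phi_\theta(h_i;0)+n(\rho/2+\kappa'\nu).$$
Proposition 7 and (14) give $\mathbb E\mathcal R(U)\ge c_0-o(1)$. Therefore, w.o.p.,
$$\|Av\|^2\ge c_0\|v\|^2\quad\text{for every }v\text{ with at most }\kappa'n\text{ nonzero entries}. \tag{15}$$

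### B. The Lower Bound in (5)

For $|S|=k$, let $v$ be the least squares fit to $y'$ on $S\cup J$. Since $y-y'$ lies in the span of the columns in $J$,
$$R(S)\ge\|y'-Av\|^2/2n .$$
By (15), w.o.p. $\|v\|\le C\sqrt n$ simultaneously for all $S$. Append the column $-w/\sqrt n$ to $A$, and put $u=(v-x',\sigma\sqrt n)$. The enlarged matrix maps $u$ to $Av-y'$, and $\|u\|^2/n$ lies in a fixed interval $[\sigma^2,Q_{\max}]$.

Fix a real number $E_0<\min_I\mathcal E$. For each $(d,Q)\in I\times[\sigma^2,Q_{\max}]$, choose $(\gamma,\theta)$ with $\mathcal F(d,Q;\gamma,\theta)>E_0$. Let $U$ be the deterministic set of all $u=(v-x',\sigma\sqrt n)$ such that $\big|\|u\|^2/n-Q\big|\le\delta$ and $\operatorname{supp}v\subset S\cup J$ for some $S$ of size $k$ with $|d(S)-d|\le\delta$. By (3),
$$F_U(h)\le\sigma\sqrt n\,h_{n+1}+\sum_{i=1}^n\phi_\theta(h_i;x_i')+n\Big[\frac{b(Q-\sigma^2)}2+\kappa d\nu_0+\kappa(1-d)\nu_1+O(\delta)+o(1)\Big].$$
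By (13), it follows that $\Phi_\gamma[F_U]/n\le\mathcal C(\gamma)-\mathcal F+O(\delta)+o(1)$.

If $U$ is nonempty, project it radially onto the sphere $\|u\|^2=nQ$. Lemma 4 and Proposition 7 then show that $\mathcal R(U)>E_0$ w.o.p., provided $\delta=\delta(d,Q)$ is small. Finitely many of these neighborhoods cover $I\times[\sigma^2,Q_{\max}]$. This proves the lower bound.

For every $d$ there are sets $S\supset J$ with $d(S)\to d$, and they satisfy $R(S)\le\|y'\|^2/2n\le C$ w.o.p. The bound just proved and lower semicontinuity imply that $\mathcal E(d)$ is finite.

### C. Removing the Multipliers

Fix $(d,Q)$ with $E_0:=\sup_{\gamma,\theta}\mathcal F(d,Q;\gamma,\theta)<\infty$. Let $x^M=x'(M)$ be the truncated signal of length $M$, and let $S_M$ be its support. For pairs $(T,v)$ with $\operatorname{supp}v\subset T\subset\{1,\dots,M\}$, define
$$s(T,v)=\frac1M\Big(\tfrac12\|v-x^M\|^2,\ |T\setminus S_M|,\ |T\cap S_M|\Big),\qquad s^*=\Big(\tfrac12(Q-\sigma^2),\ \kappa d,\ \kappa(1-d)\Big).$$
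Let $U_M$ be the set of vectors $(v-x^M,\sigma\sqrt M)$ arising from pairs with $\|s(T,v)-s^*\|_\infty\le\delta$.

**Lemma 9.** *For every $\delta>0$ and $\gamma\in\Gamma(Q)$, the set $U_M$ is nonempty for large $M$, and*
$$\liminf_{M\to\infty}\tfrac1M\Phi_\gamma[F_{U_M}]\ge\mathcal C(\gamma)-E_0 .$$

*Proof.* Put $\psi(\theta)=\theta\cdot s^*+\varphi(\theta)$. By the definition of $E_0$,
$$\psi\ge\mathcal C(\gamma)-b_\gamma\sigma^2/2-E_0 .$$
For $0<\epsilon\le\delta/2$, the function $\psi(\theta)+\epsilon\|\theta\|_1$ therefore has bounded sublevel sets. It diverges as $b\downarrow b_\gamma$, so it has an interior minimizer $\theta$. There $\|\nabla\psi(\theta)\|_\infty\le\epsilon$. The minimum value tends to $\inf\psi$ as $\epsilon\to0$, and hence $\epsilon\|\theta\|_1\to0$.

By (3),
$$F^\theta(h):=\sum_{i=1}^M\phi_\theta(h_i;x_i^M)=\max_{T,v}\big[h\cdot(v-x^M)-M\theta\cdot s(T,v)\big].$$
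Cover the pairs $(T,v)$ by a good class, where $\|s-s^*\|_\infty\le2\epsilon$, and six bad classes, where $\pm(s_j-s_j^*)>2\epsilon$.

Let $\mathbf e_j$ be the $j$th coordinate vector and let $\lambda>0$ be small. The supremum over a bad class is at most
$$F^{\theta\mp\lambda\mathbf e_j}-\lambda M(\pm s_j^*+2\epsilon).$$
By (13), applying $M^{-1}\Phi_\gamma$ to this bound gives in the limit
$$\psi(\theta\mp\lambda\mathbf e_j)-\theta\cdot s^*-2\lambda\epsilon\ \le\ \varphi(\theta)-\lambda\epsilon+o(\lambda)\ <\ \varphi(\theta).$$

On the other hand, $M^{-1}\Phi_\gamma[F^\theta]\to\varphi(\theta)$. By (8), the good class is eventually nonempty, and $M^{-1}\Phi_\gamma$ of the supremum over it tends to $\varphi(\theta)$. On that class, $\theta\cdot s\ge\theta\cdot s^*-2\epsilon\|\theta\|_1$. Including the last coordinate of $U_M$, we obtain
$$\liminf_{M\to\infty}\tfrac1M\Phi_\gamma[F_{U_M}]\ge b_\gamma\sigma^2/2+\psi(\theta)-2\epsilon\|\theta\|_1 .$$
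Letting $\epsilon\to0$ completes the proof. ∎

### D. The Upper Bound in (5)

Keep the notation of the previous subsection, with $\delta$ small. The constants $C$ below do not depend on $\delta$, $\beta$ or $M$.

Let $\Sigma_M$ be a $\delta\sqrt M$-net of the radial projection of $U_M$ onto the sphere of radius $\sqrt{MQ}$. It can be chosen with $\log|\Sigma_M|\le C_\delta M$. Take $\beta=C_\delta/\delta$. By (10) and Lemmas 4 and 9, each simple $\mu$ satisfies
$$\limsup_{M\to\infty}\big[\mathcal C(\mu)-\Psi_{\Sigma_M}(\mu)\big]\le E_0+C\delta .$$
The simple measures are totally bounded in Wasserstein distance. By (11), the bound therefore holds uniformly in $\mu$. It also persists when $\rho$ is replaced by $K/M$, where $K=\lfloor\rho M\rfloor+1$.

Fix $M$ large, and put $L=\lfloor n/M\rfloor$. Then $m\le LK$ for large $n$, and deleting rows can only lower the residual. Proposition 8 and concentration give $\mathcal R(\Sigma_M^L)\le E_0+C\delta$ w.o.p. The same then holds for $U_M^L$.

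In $U_M^L$, the last coordinate of every block is constant. Together these coordinates contribute an independent Gaussian noise vector of variance $\sigma^2+o(1)$ per entry. Let $\tilde x$ consist of $L$ copies of $x^M$, padded with zeros. We have shown that w.o.p. there are $T$ and $v$, with $\operatorname{supp}v\subset T$ and $\|v\|\le C\sqrt n$, such that
$$\frac1{2n}\|A(\tilde x-v)+\sigma w\|^2\le E_0+C\delta .$$
The set $T$ has $(\kappa(1-d)+O(\delta))n$ elements inside $\operatorname{supp}\tilde x$ and $(\kappa d+O(\delta))n$ outside it.

The empirical laws of the nonzero entries of $x'$ converge, together with their second moments. Take $M$ large and then $n$ large, and match the nonzero entries of $\tilde x$ and $x'$ by rank. After a permutation of coordinates, which preserves the law of $A$, we have $\|\tilde x-x'\|\le\delta\sqrt n$, and the two supports differ in at most $\delta n$ places.

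Thus $v+x-x'$ is supported on $T\cup J$ and has normalized residual at most $E_0+C\delta$ for the actual data $y$. Delete from $T$ the $O(\delta n)$ indices with smallest $|v_i|$, so that $|T\cup J|\le k$. This changes $v$ by $O(\sqrt{\delta n})$ in norm. Pad $T\cup J$ to a set $S$ of size $k$. Then, w.o.p.,
$$|d(S)-d|\le C\delta,\qquad R(S)\le E_0+C\sqrt\delta .$$
Choose $d\in O$ and $Q$ so that $E_0$ is close to $\inf_O\mathcal E$, and then take $\delta$ small. This proves the upper bound and completes the proof of Theorem 1. ∎

## Appendix C: Proof of Theorem 2

Let $\Pi_S$ project onto the orthogonal complement of the columns in $S$. Write $\Pi_*=\Pi_{S^*}$ and $E_*=(\rho-\kappa)\sigma^2/2$.

If $S$ indexes the $k$ entries of $x$ of largest magnitude, then $d(S)\to0$ and $\|x_{S^c}\|^2=o(n)$. Hence $R(S)\to E_*$ in probability, and Theorem 1 gives $\mathcal E(0)\le E_*$. For the first claim, it thus suffices to show that $\rho>\kappa+\Lambda^*(d)$ implies $\mathcal E(d)>E_*$.

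### A. A Joint Exponential Moment

We evaluate jointly the terms that are bounded separately in [1]. Put $z=Ax/\sigma$ and
$$V_S=\exp\Big(\frac\lambda2\|\Pi_*w\|^2-\frac s2\|\Pi_S(w+z)\|^2\Big).$$
Gaussian integration over $w$ gives
$$\mathbb E_wV_S=\det(I-\lambda\Pi_*+s\Pi_S)^{-1/2}\,e^{-\Omega/2},$$
where
$$\Omega=\min_u\big\{\|u\|^2-\lambda\|\Pi_*u\|^2+s\|\Pi_S(u+z)\|^2\big\}\ge\frac{s(1-\lambda)}{1+s-\lambda}\|\Pi_Sz\|^2 .$$
The inequality uses $\|\Pi_*u\|\le\|u\|$.

Let the columns of $U$ be an orthonormal basis for the range of $\Pi_S$. By the matrix determinant lemma,
$$\det(I-\lambda\Pi_*+s\Pi_S)=(1-\lambda)^{k-|S^*|}\det\big((1+s-\lambda)I-s\lambda\,U^T(I-\Pi_*)U\big).$$
The matrix $U^T(I-\Pi_*)U$ has eigenvalues in $[0,1]$ and rank at most $j=|S^*\setminus S|$. Also, $\|\Pi_Sz\|^2$ is distributed as $p_S\chi^2_{m-k}$, where $p_S=\mathsf{snr}\,\|x_{S^c}\|^2/n$. Therefore
$$\mathbb EV_S\le e^{o(n)}\big(1+s-\lambda+s(1-\lambda)p_S\big)^{-\frac{m-k}2}\Big(\frac{1+s-\lambda}{(1+s)(1-\lambda)}\Big)^{j/2}.$$

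Consider the sets with $|d(S)-d|\le\delta$. Up to errors that vanish as $n\to\infty$ and then $\delta\to0$, their number has exponential rate $\mathcal H(d)$, and they satisfy $p_S\ge p$ and $j/n=\kappa d$.

The event $\|\Pi_*w\|^2\ge(\rho-\kappa-\delta)n$ holds w.o.p. On this event, $R(S)\le E_*+\delta$ implies
$$\log V_S\ge-n\big[(s-\lambda)(\rho-\kappa)/2+O(\delta)\big].$$
Suppose that $\rho-\kappa$ exceeds the ratio in (7). For small $\delta$, Markov's inequality and a union bound then show that w.o.p. all these sets have $R(S)>E_*+\delta$. By the upper bound in (5), $\mathcal E(d)>E_*$.

### B. Comparison with the Earlier Bound

The choice $\lambda=0$, $s=p/(1+p)$ in (7) gives $\Lambda_1$. The choice $s=\lambda$ gives
$$\Lambda^*\le\frac{2\mathcal H-\kappa d\log(1-\lambda^2)}{\log(1+\lambda(1-\lambda)p)}. \tag{16}$$

The minimum defining $\Lambda_2$ is attained at some $(\vartheta,\mu)$, because the objective diverges at the boundary. At this point,
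$$\Lambda_2\log\big(1+\tfrac14(1-\vartheta)^2p\big)\ge2\mathcal H,\qquad \Lambda_2\log(1+\mu\vartheta p)+\kappa d\log(1-\mu^2)\ge2\mathcal H .$$
Put $\lambda=\min\{\mu,(1-\vartheta)/2\}$ and $t=\lambda^2/\mu^2$. Average the two inequalities with weights $1-t$ and $t$. Concavity of the logarithm gives
$$\Lambda_2\log(1+\zeta p)+\kappa d\log(1-\lambda^2)\ge2\mathcal H,\qquad \zeta=\tfrac14(1-t)(1-\vartheta)^2+t\mu\vartheta .$$
If $\lambda=\mu$, then $\zeta=\lambda\vartheta<\lambda(1-\lambda)$. Otherwise $\vartheta=1-2\lambda$, and $\zeta<\lambda^2+\lambda\vartheta=\lambda(1-\lambda)$. In both cases (16) gives $\Lambda^*<\Lambda_2$. ∎

## Appendix D: Proof of Theorem 3

### A. The Residual near Zero Distortion

Let $z_{S^*}$ be the least squares estimate on $S^*$. For $i\notin S^*$, let $z_i=(A^T\Pi_*y)_i/(\rho-\kappa)$.

The vector $z_{S^*}-x_{S^*}$ is rotationally invariant. By the standard limit for the trace of an inverse Wishart matrix, its squared norm is $(\tau+o(1))|S^*|$ in probability. Given $\Pi_*y$, the remaining $z_i$ are i.i.d. centered Gaussians with variance tending to $\tau$. The empirical law of $z$ therefore converges in probability to that of $X+\sqrt\tau W$ given $X\neq0$ on $S^*$, and to that of $\sqrt\tau W$ off $S^*$.

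For $|S|=k$, write $T=S\cap S^*$, $I_1=S^*\setminus S$ and $I_0=S\setminus S^*$. Subscripts on $A$ now select columns. We have the orthogonal decomposition $\Pi_Ty=\Pi_*y+\Pi_TA_{I_1}z_{I_1}$. Hence
$$2n\big[R(S)-R(S^*)\big]=\min_v\Big\{\big\|\Pi_T(A_{I_1}z_{I_1}-A_{I_0}v)\big\|^2-2(\rho-\kappa)\,v\cdot z_{I_0}\Big\}. \tag{17}$$

The Gram matrix of $\Pi_TA_{I_1\cup I_0}$ is $1/n$ times a Wishart matrix with $m-|T|$ degrees of freedom. Fix $\delta>0$. The usual tail bound for Gaussian singular values and a union bound give $d_0>0$ with the following property. W.o.p., for all $S$ with $d(S)\le d_0$, the eigenvalues of this matrix are within a factor $1+\delta$ of $\rho-\kappa$. The number $d_0$ depends only on $\delta$, $\kappa$ and a lower bound for $\rho-\kappa$.

On this event, (17) divided by $\rho-\kappa$ lies between
$$\frac{\|z_{I_1}\|^2}{1+\delta}-(1+\delta)\|z_{I_0}\|^2\qquad\text{and}\qquad(1+\delta)\|z_{I_1}\|^2-\frac{\|z_{I_0}\|^2}{1+\delta}.$$

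Let $e_1(d)$ be the mean of $(X+\sqrt\tau W)^2$, given $X\ne0$, over the lowest fraction $d$ of its distribution. Let $e_0(d)$ be the mean of $\tau W^2$ over the highest fraction $\kappa d/(1-\kappa)$ of its distribution. Optimizing over $I_1$ and $I_0$ and applying (5) gives, for $d<d_0$,
$$d\Big[\frac{e_1(d)}{1+\delta}-(1+\delta)e_0(d)\Big]\le\frac{2(\mathcal E(d)-E_*)}{\kappa(\rho-\kappa)}\le d\Big[(1+\delta)e_1(d)-\frac{e_0(d)}{1+\delta}\Big]. \tag{18}$$
Both bounds are zero at $d=0$. The functions $e_1(d)$ and $d\,e_0(d)$ are increasing, and $e_0(d)$ is decreasing.

Since $\Lambda^*\le\Lambda_1$ and $P(d_0)>0$, Theorem 2 gives $D_+<d_0$ for small $\tau$ in either limiting regime. It remains to locate the minimizers using (18).

### B. Polynomial Decay

Put $\chi=\ell\tau\log(1/\tau)$ and $d_\tau=c\chi^{\ell/2}$. Since $\tau=o(\chi)$, dominated convergence gives, for each $t>0$,
$$\Pr\big[|X+\sqrt\tau W|\le t\sqrt\chi\ \big|\ X\ne0\big]\sim t^\ell d_\tau .$$
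Together with the Gaussian tail estimate, this shows that for each $s>0$,
$$\frac{e_1(sd_\tau)}\chi\to\frac{s^{2/\ell}}{1+2/\ell},\qquad\frac{e_0(sd_\tau)}\chi\to1 .$$

By monotonicity, the lower bound in (18) is eventually positive for all $d\ge s_0d_\tau$, where $s_0$ is a large constant independent of $\delta\le1$. Now put $d=sd_\tau$ and divide (18) by $d_\tau\chi$. Again by monotonicity, both bounds converge uniformly on $[0,s_0]$. Their limits are within $O(\delta)$ of
$$\frac{s^{1+2/\ell}}{1+2/\ell}-s .$$
This function has the unique minimizer $s=1$. Letting $\delta\to0$ gives $D_\pm/d_\tau\to1$, which is (a).

### C. Signals Bounded Below

For $0<t<B$,
$$\tau\log\Pr\big[|X+\sqrt\tau W|\le t\ \big|\ X\ne0\big]\to-(B-t)^2/2 .$$
With $d=e^{-s/\tau}$ and $s>0$ fixed, it follows that $e_1(d)\to\big((B-\sqrt{2s})^+\big)^2$ and $e_0(d)\to2s$. These limits cross at $s^*=B^2/8$.

Fix a small $\epsilon>0$, then take $\delta$ small, and then $\tau$ small. At $s=s^*-\epsilon$ the lower bound in (18) is positive, and it remains positive for all larger $d<d_0$. At $s=s^*+\epsilon$ the upper bound is at most $-c'e^{-(s^*+\epsilon)/\tau}$ for some $c'>0$. For all $d\le e^{-(s^*+2\epsilon)/\tau}$ the lower bound is at least $-Ce^{-(s^*+2\epsilon)/\tau}$, which is larger.

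Every minimizer therefore satisfies $s^*-\epsilon\le\tau\log(1/d)\le s^*+2\epsilon$. This proves (b). ∎
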